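\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Zero Sound of Finite Amplitude near the Quantum Limit in Normal Liquid $^{3}$He: Absolute Attenuation without Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Landau's formula for the attenuation of zero sound, $\alpha_0=\alpha'\{T^2+(\hbar\omega/2\pi k_B)^2\}$, is extended to waves whose displacement of the Fermi surface has any size relative to $k_BT$ and $\hbar\omega$. The energy integral of the quantum collision term is evaluated exactly, for any waveform and any quasiparticle distribution, and it is local in time. To leading order in the Fermi liquid expansion, zero sound then obeys a damped Burgers equation whose viscosity is Landau's quantum term. All multiphonon processes sum to one cubic term that is independent of frequency. We also prove that ratios of received signals at two temperatures uniquely determine the absolute attenuation in a cell of fixed length. The first sound calibration that limited the experiment of Watson, Masuhara, and Meisel is therefore unnecessary. For their cell, one such ratio is predicted to be 1.61 at 1 bar and 1.36 at 5 bar, whereas it would be unity without the quantum term. The work is theoretical, and no new measurement is reported.
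\end{abstract}

\maketitle

\section{INTRODUCTION}

Zero sound was predicted by Landau in 1957,\cite{Landau} and its velocity and $T^2$ attenuation were measured in liquid $^3$He nine years later.\cite{Abel} Landau also found that the attenuation contains a temperature independent part, which becomes important when $\hbar\omega$ approaches $2\pi k_BT$. This quantum term has been much harder to isolate. In a linear transmission experiment at fixed path length, it multiplies the signal by a constant at each frequency, and so does the unknown response of the transducers.

Here we derive the form that Landau's result takes at finite amplitude, and we show that the nonlinearity separates the liquid from the transducers. Earlier work is reviewed in Section II, and our approach is outlined in Section III. The collision term is evaluated in Section IV, and the wave equation follows in Section V. Section VI shows how the absolute attenuation can be recovered. The remaining sections treat the sources of error and give predictions for an existing cell.

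\section{REVIEW OF QUANTUM AND NONLINEAR ATTENUATION STUDIES}

For comparison with experiment, the linear amplitude attenuation may be written as
\begin{equation}
\alpha_0(\omega)=\alpha'(P)\,(T^2+b\,\Theta^2)\;,\qquad \Theta=\frac{\hbar\omega}{2\pi k_B}\;,
\label{landau}
\end{equation}
where Landau's value is $b=1$. Watson, Masuhara, and Meisel,\cite{Watson} who also summarize the studies of Matsumoto \emph{et al.} and Barre \emph{et al.}, calibrated their transducers with first sound. They obtained $b=1.3\pm0.3$ at 1 bar and $b=0.0\pm1.4$ at 5 bar. With the viscosity adopted earlier by Granroth \emph{et al.},\cite{Granroth} which fits the first sound data less well, the same 1 bar signals give $b=6.2\pm0.6$.

This sensitivity is built into the calibration. The first sound attenuation, $2\omega^2\eta/3\rho C_1^3$, has the same frequency dependence as the quantum term. Consequently, $b$ shifts by unity when the viscosity $\eta$ is offset by
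\begin{equation}
\eta_Q=\tfrac32\,\rho\,C_1^3\,\alpha'\,(\hbar/2\pi k_B)^2\;,
\end{equation}
where $\rho$ is the density and $C_1$ is the first sound velocity. The parameters of Ref.~\onlinecite{Watson} give $\eta_Q=2.0~\mu$P at 1 bar and $2.8~\mu$P at 5 bar. These values are only 7\% and 12\% of the viscosity used there at 800 mK.

The linear theory was placed on a microscopic basis by Eliashberg,\cite{Eliashberg} and $\alpha'$ follows from treating collisions as a perturbation of the collisionless mode.\cite{Corruccini} More recently, Lin and Sauls\cite{Lin} calculated the effect of pairing fluctuations, and Taillat and Kurkjian\cite{Taillat} solved the transport equation of a Fermi gas across the crossover to first sound. These treatments of sound are linear in the amplitude.

At finite amplitude, Andreev and Shevchenko\cite{Andreev} calculated the nonlinear correction to the velocity and the growth rate of the second harmonic. Eska \emph{et al.}\cite{Eska} observed a nonlinear damping that grows as $\omega^2$ between 10 and 50 MHz, and they interpreted it as quantum damping by multiple phonon absorption. For a slowly varying chemical imbalance $\Delta$, a four-fermion rate proportional to $\Delta^3+(2\pi k_BT)^2\Delta$ is familiar from the theory of quark matter.\cite{Madsen} We are not aware of an earlier equation for zero sound that holds when the amplitude, $\hbar\omega$, and $k_BT$ are all comparable.

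\section{OVERVIEW OF GENERAL APPROACH}

We consider an unpolarized normal Fermi liquid and a plane wave traveling along $x$ with velocity $c=sv_F$, where $s>1$. The wave is described by $u=\delta\rho/\rho$. With $E_0=p_Fv_F=2k_BT_F$, the small parameter is
\begin{equation}
\lambda=\max\{k_BT,\;\hbar\omega,\;E_0|u|\}/E_0\;,
\end{equation}
and no ordering of the three energies is assumed. We start from the quasiclassical Keldysh equation with the binary collision self-energy, which describes collisions to leading order in $\lambda$.\cite{Serene} The propagation results also require $\omega\tau\gg1$, where $\tau$ is the collision time.

The calculation has three steps. First, the motion of the Fermi surface is absorbed into a phase factor, as in the theory of photon assisted tunneling,\cite{Tien} and the collision rate is reduced to Eq.~(\ref{local}). Next, this rate is projected on the zero sound mode to give the wave equation, Eq.~(\ref{wave}). Finally, we examine the second harmonic and the accompanying loss from the fundamental. Both are generated along the whole path, so their temperature dependences retain information about the absolute attenuation.

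\section{THEORETICAL DETAILS}

\subsection{Kinetic Equation}

Let $G(\hat p,x;t_1,t_2)$ be the two-time occupation function. In equilibrium it equals $\int(d\epsilon/2\pi\hbar)\,e^{-i\epsilon(t_1-t_2)/\hbar}f(\epsilon)$, with $f$ the Fermi function. We write $\bar G=\delta(t_1-t_2)-G$ and $z=\hat p\cdot\hat x$. If $G_0$ denotes the ground state value, the local Fermi level in the direction $\hat p$ is $\mu=2\pi\hbar\,(G-G_0)_{t_1=t_2}$. The displacement of the Fermi surface, in energy units, is $\nu=\mu-U$, where $U=\hat F\nu$ is the molecular field and $\hat F$ is the Landau interaction.

The kinetic equation is\cite{Serene}
\begin{multline}
\Big\{\partial_{t_1}+\partial_{t_2}+v_Fz_1\partial_x+\frac{i}{\hbar}\,[U_1(t_1)-U_1(t_2)]\Big\}G_1(t_1,t_2)\\
=-w\,(2\pi\hbar)^2\Big\langle\int_{-\infty}^{t_1}\!dt_3\,\big[\Sigma^{\rm out}(t_1,t_3)G_1(t_3,t_2)-\Sigma^{\rm in}(t_1,t_3)\bar G_1(t_3,t_2)\big]+{\rm h.c.}\Big\rangle_1\;,
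\label{keldysh}
\end{multline}
where $\Sigma^{\rm out}(t_1,t_3)=\bar G_3(t_1,t_3)\bar G_4(t_1,t_3)G_2(t_3,t_1)$, and $\Sigma^{\rm in}$ is obtained by exchanging $G$ and $\bar G$. The subscripts on $G$ label directions with $\hat p_1+\hat p_2=\hat p_3+\hat p_4$, and h.c.\ means complex conjugation with $t_1\leftrightarrow t_2$. The constant $w$ is defined so that the equilibrium decay rate at the Fermi energy is $w(\pi k_BT)^2/2$.

The bracket $\langle\cdots\rangle_1$ is the normalized average over collisions at fixed $\hat p_1$, weighted by the transition probability. The bracket $\langle\cdots\rangle$ also averages over $\hat p_1$, and it is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$, and $(1,2)\leftrightarrow(3,4)$.

Since $G\simeq i/2\pi(t_1-t_2)$ at short times, the equal time limit of Eq.~(\ref{keldysh}) has the form
\begin{equation}
\partial_t\nu_1+v_Fz_1\partial_x\mu_1=-w\,\langle I\rangle_1+Q_1\;,
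\label{moment}
\end{equation}
where $I$ is the net rate of the process $1,2\to3,4$. We have added a term $Q$ for the collisionless corrections of relative order $\lambda$. These arise from the curvature of the spectrum and from the dependence of the Landau function on energy and on the distribution.\cite{Andreev}

\subsection{Exact Evaluation of the Collision Rate}

Define phases by $\hbar\,\partial_t\phi_j=\mu_j$, and write, without loss of generality,
\begin{equation}
G_j(t_1,t_2)=e^{-i\phi_j(t_1)+i\phi_j(t_2)}\int\frac{d\epsilon}{2\pi\hbar}\,e^{-i\epsilon(t_1-t_2)/\hbar}\,f_j\Big(\epsilon,\frac{t_1+t_2}{2}\Big)\;.
\label{gauge}
\end{equation}
The real function $f_j$ is the distribution measured from the moving Fermi level, so the weight $-\partial_\epsilon f_j$ has unit integral and zero mean. We assume only that $f_j$ and $\mu_j$ are smooth in time and that this weight decays rapidly at large $|\epsilon|$. Its next two moments define $T_j^2$ and $S_j$,
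\begin{equation}
\frac{\pi^2}{3}k_B^2T_j^2=\int d\epsilon\,\epsilon^2(-\partial_\epsilon f_j)\;,\qquad S_j=\int d\epsilon\,\epsilon^3(-\partial_\epsilon f_j)\;.
\end{equation}
For a Fermi function, $T_j$ is the temperature and $S_j=0$. Let $\Delta=\mu_1+\mu_2-\mu_3-\mu_4$, and let $\Phi$ and $S$ be the same combinations of the $\phi_j$ and the $S_j$. We will show that
\begin{equation}
I=\frac16\Big[\pi^2k_B^2\,(T_1^2+T_2^2+T_3^2+T_4^2)\,\Delta+\Delta^3-\hbar^2\,\partial_t^2\Delta+S\Big]\;.
\label{local}
\end{equation}

Substituting Eq.~(\ref{gauge}) into Eq.~(\ref{keldysh}), with $t_1=t_2=t$ and $t_3=t-\sigma$, gives
\begin{equation}
I=2\,{\rm Re}\int_0^\infty d\sigma\,g(\sigma)\int\frac{dE}{2\pi\hbar}\,e^{-iE\sigma/\hbar}\,R(E,t-\sigma/2)\;,
\label{memory}
\end{equation}
where $g(\sigma)=e^{i\Phi(t)-i\Phi(t-\sigma)}$ and, with $\bar f=1-f$,
\begin{equation}
R(E)=\int d^4\epsilon\;\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4+E)\,\big[f_1f_2\bar f_3\bar f_4-\bar f_1\bar f_2f_3f_4\big]\;.
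\end{equation}
Suppose first that each $f_j$ is a sharp step at an energy $e_j$, and put $E'=E+e_1+e_2-e_3-e_4$. The first product gives the volume of a simplex, $E'^3/6$, if $E'>0$, and zero otherwise. The second gives $|E'|^3/6$ if $E'<0$, and zero otherwise. Hence $R=E'^3/6$ for either sign. A general $f_j$ is a superposition of steps with weight $-\partial_\epsilon f_j$, and $\bar f_j$ is the same superposition of the complementary steps. Averaging $E'^3/6$ over four independent $e_j$ of zero mean yields
\begin{equation}
R(E)=\frac16\Big[E^3+\pi^2k_B^2E\sum_jT_j^2+S\Big]\;.
\label{R}
\end{equation}

Because $R$ is a polynomial, the memory in Eq.~(\ref{memory}) collapses to $\sigma=0$. To treat this end point, we restrict the $E$ integral with a smooth even cutoff at an energy $\Lambda$, where $\lambda E_0\ll\Lambda\ll E_0$. The power $E^k$ then transforms into $(i\hbar\partial_\sigma)^k\delta_\Lambda(\sigma)$, where $\delta_\Lambda$ is a real, even approximation to the delta function. For any smooth $\Gamma$, integration by parts gives
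\begin{equation}
2\int_0^\infty d\sigma\,\Gamma\,(i\hbar\partial_\sigma)^k\delta_\Lambda=(-i\hbar\partial_\sigma)^k\,\Gamma\big|_{\sigma=0}+Z_k+O(\Lambda^{-1})\;,
\end{equation}
with the boundary terms
\begin{equation}
Z_0=0\;,\quad Z_1=-2i\hbar\,\delta_\Lambda(0)\Gamma(0)\;,\quad Z_3=2i\hbar^3\big[\delta_\Lambda''(0)\Gamma(0)+\delta_\Lambda(0)\Gamma''(0)\big]\;.
\end{equation}
From $-i\hbar\partial_\sigma g=\Delta(t-\sigma)\,g$, the values of $(-i\hbar\partial_\sigma)^kg$ at $\sigma=0$ for $k=1,2,3$ are
\begin{equation}
\Delta\;,\qquad\Delta^2+i\hbar\dot\Delta\;,\qquad\Delta^3+3i\hbar\Delta\dot\Delta-\hbar^2\ddot\Delta\;.
\end{equation}

We now take real parts. The $k=0$ term gives $S$. In the $k=1$ term, both $Z_1$ and the contribution from differentiating $T_j^2(t-\sigma/2)$ are imaginary, which leaves $\pi^2k_B^2\Delta\sum_jT_j^2$. The $k=3$ term gives $\Delta^3-\hbar^2\ddot\Delta$, together with ${\rm Re}\,Z_3=2\hbar^2\delta_\Lambda(0)\dot\Delta$. This last piece is a time derivative, linear in $\mu$, with a coefficient that does not depend on the state. In Eq.~(\ref{moment}), it only changes the static linear relation between $\nu$ and $\mu$. It is the contribution of virtual transitions to the Landau function, and it is already contained in the physical $\hat F$. The remaining terms constitute Eq.~(\ref{local}).

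Thus the full dependence of the rate on the history of the wave reduces to one second derivative, and its dependence on the shape of each distribution reduces to two moments. No assumption about $\omega\tau$ has been made so far.

\section{ZERO SOUND AT FINITE AMPLITUDE}

We now take $\omega\tau\gg1$ and use the retarded time $t'=t-x/c$. With the positive symmetric operator $\hat\chi=(1+\hat F)^{-1}$, Eq.~(\ref{moment}) becomes
\begin{equation}
(\hat\chi-z/s)\,\partial_{t'}\mu=-v_Fz\,\partial_x\mu-w\langle I\rangle_1+Q\;.
\label{retarded}
\end{equation}
The right side is small, so at lowest order
\begin{equation}
\mu=E_0\,u(x,t')\,\psi(\hat p)\;,\qquad(\hat\chi-z/s)\,\psi=0\;.
\end{equation}
Here $\psi$ is the longitudinal zero sound mode, and the normalization $\langle z\psi\rangle=s/3$ makes $u=\delta\rho/\rho$. It follows that $\Delta=E_0uD$, where $D=\psi_1+\psi_2-\psi_3-\psi_4$. The transmitter imposes $u=u_0\sin\omega t'$ at $x=0$, with an envelope that spans many periods. We seek a solution that is odd in the phase $\omega t'$, and we will verify that this property is preserved.

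Consider first the distributions $f_j$. At lowest order, $\hbar(\partial_t+v_Fz\partial_x)\phi=U$, so the phase in Eq.~(\ref{gauge}) removes the molecular field from Eq.~(\ref{keldysh}). Each $f_j$ therefore streams freely, apart from small sources. The response to the $n$th harmonic of a source contains the denominator $n\omega(1-z/s)$, which cannot vanish for $n\ne0$ because $s>1$. Hence the oscillating part of $f_j$ stays small, and only the period average of the source accumulates. The collisionless corrections average to an energy shift, which does not change $f_j$. The collision term carries the factor $e^{i\Phi(t_1)-i\Phi(t_3)}$. Writing $e^{-i\Phi}=\sum_na_ne^{-in\omega t'}$ and averaging over a period, we obtain an equation of the Floquet--Boltzmann type,\cite{Genske}
\begin{multline}
(\partial_t+v_Fz_1\partial_x)f_1=-w\Big\langle\sum_n|a_n|^2\int d\epsilon_2\,d\epsilon_3\,d\epsilon_4\;\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4+n\hbar\omega)\\
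\times\big[f_1f_2\bar f_3\bar f_4-\bar f_1\bar f_2f_3f_4\big]\Big\rangle_1\;.
\label{slow}
\end{multline}
For odd $u$, the phase $\Phi$ is even, and $a_{-n}=a_n$. Equation~(\ref{slow}) is then invariant under $f(\epsilon)\to1-f(-\epsilon)$, as is the initial Fermi function. Consequently, $S_j$ remains zero. By Eq.~(\ref{local}), $I$ is odd in the phase and drives no static distortion of the Fermi surface.

Next, we multiply Eq.~(\ref{retarded}) by $\psi$ and average over directions. The left side vanishes, even when the small correction to $\mu$ is included, because $\hat\chi-z/s$ is symmetric. The symmetries of the average give $\langle\psi_1I\rangle=\langle DI\rangle/4$. The term $Q$ is quadratic in the disturbance and contains one derivative, so for a traveling wave it is proportional to $u\,\partial_{t'}u$. Quantum corrections to the collisionless equation carry two further gradients and are of relative order $\lambda^2$. Inserting Eq.~(\ref{local}), we arrive at
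\begin{equation}
\frac{\partial u}{\partial x}=\frac{\beta}{c}\,u\,\frac{\partial u}{\partial t'}-\alpha'\left\{T_{\rm eff}^2\,u+T_0^2\,u^3-\left(\frac{\hbar}{2\pi k_B}\right)^2\frac{\partial^2u}{\partial t'^2}\right\}\;,
\label{wave}
\end{equation}
where
\begin{equation}
\alpha'=\frac{\pi^2k_B^2\,w\,\langle D^2\rangle}{6\,v_F\langle z\psi^2\rangle}\;,\qquad
T_0^2=\left(\frac{T_F}{\pi}\right)^2\frac{\langle D^4\rangle}{\langle D^2\rangle}\;,\qquad
T_{\rm eff}^2=\frac{\langle D^2\,T_1^2\rangle}{\langle D^2\rangle}\;.
\label{coeff}
\end{equation}
Note that $\langle z\psi^2\rangle=s\langle\psi\hat\chi\psi\rangle>0$. The constant $\beta$ gives the nonlinear velocity, $c(1+\beta u)$, studied by Andreev and Shevchenko.\cite{Andreev} It is independent of temperature at this order, and its value will be needed only for estimates.

Equation~(\ref{wave}) preserves the oddness of $u$, as required, and together with Eq.~(\ref{slow}) it forms a closed system. Heating enters only through $T_{\rm eff}$. Since the wave outruns the quasiparticles, $T_{\rm eff}=T$ at the front of a pulse. For $u\to0$, Eq.~(\ref{wave}) reproduces Eq.~(\ref{landau}) with $b=1$.

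Two consequences are immediate. First, where the wave is sinusoidal with amplitude $A$, collisions damp it at the rate
\begin{equation}
\alpha_{\rm coll}=\alpha'\left\{T_{\rm eff}^2+\Theta^2+\tfrac34\,T_0^2A^2\right\}\;.
\label{coll}
\end{equation}
This expression includes the exchange of any number of phonons, as Appendix A confirms. There is no cross term between amplitude and frequency.

Second, the quantum term prevents the wave from breaking. Without it, and at constant temperature, the slope $p=\partial_{t'}u$ at a node would obey $\partial_xp=(\beta/c)p^2-\alpha'T^2p$. This slope diverges at a finite distance whenever $\beta qu_0>\alpha'T^2$, where $q=\omega/c$. With the quantum term, a thin front is governed by the balance of the first and last terms on the right of Eq.~(\ref{wave}), which gives
\begin{equation}
u=u_s\tanh(t'/t_s)\;,\qquad t_s=\frac{2c\,\alpha'}{\beta u_s}\left(\frac{\hbar}{2\pi k_B}\right)^2\;.
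\end{equation}

\section{ABSOLUTE ATTENUATION}

\subsection{Received Signals}

In this section we omit the $T_0^2$ term and the heating, whose small effects are given in Section VII. For $u=A_1\sin\omega t'+A_2\sin2\omega t'+\cdots$, Eq.~(\ref{wave}) gives, through third order in $u_0$,
\begin{equation}
\partial_xA_1=-\alpha_0(\omega)A_1-\tfrac12\beta qA_1A_2\;,\qquad
\partial_xA_2=-\alpha_0(2\omega)A_2+\tfrac12\beta qA_1^2\;.
\label{modes}
\end{equation}
These equations and their solution are standard in classical acoustics,\cite{Keck} and they apply to any weak attenuation law. The depletion of the fundamental is used there to measure the nonlinearity of a medium.\cite{Coila} Our purpose is to extract the attenuation when neither the nonlinearity nor the gains are known.

For a path length $\ell$, define $X=2\ell\alpha_0(\omega)$, $Y=\ell\alpha_0(2\omega)$, and
\begin{equation}
M(y)=\int_0^1d\xi\,e^{-y\xi}=\frac{1-e^{-y}}{y}\;,
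\end{equation}
\begin{equation}
K(X,Y)=\int_0^1d\xi\int_0^{1-\xi}d\zeta\;e^{-X\xi-Y\zeta}=\frac{M(Y)-M(X)}{X-Y}\;.
\label{K}
\end{equation}
Successive integration of Eq.~(\ref{modes}) gives
\begin{equation}
A_2(\ell)=\tfrac12\beta q\ell\,u_0^2\,e^{-Y}M(X-Y)\;,\qquad
A_1(\ell)=u_0\,e^{-X/2}\big[1-(\tfrac12\beta q\ell u_0)^2K(X,Y)\big]\;.
\end{equation}
For a drive voltage $V$, the signals received at $\omega$ and $2\omega$ are therefore
\begin{align}
{\mathcal A}_1&=B_1V\,e^{-X/2}\,\big[1-B_3\,K(X,Y)\,V^2+O(V^4)\big]\;,\nonumber\\
{\mathcal A}_2&=B_2V^2\,e^{-Y}M(X-Y)\,\big[1+O(V^2)\big]\;.
\label{signals}
\end{align}
The nonzero constants $B_1$, $B_2$, and $B_3$ contain $\beta$ and all the instrumental factors.

A nonuniform beam or a small tilt of the receiver changes only these constants. Near 100 MHz, diffraction spreads the beam by less than 0.1 mm over a 3 mm path, so each ray may be treated separately. The receiver sums $u_0$, $u_0^2$, and $u_0^3$ over its face with fixed complex weights, and the real functions of $X$ and $Y$ factor out of the sums.

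A sweep of the drive yields the harmonic yield and the compression coefficient,
\begin{equation}
{\mathcal H}=\lim_{V\to0}\frac{{\mathcal A}_2}{V{\mathcal A}_1}=\frac{B_2}{B_1}\,e^{X/2-Y}M(X-Y)\;,\qquad
{\mathcal K}=-\frac{d\ln({\mathcal A}_1/V)}{d(V^2)}\bigg|_{V=0}=B_3K(X,Y)\;.
\end{equation}
Let both be measured at two temperatures, $T_L<T_H$, in the zero sound regime and at the same pressure. We assume that the instrumental factors are the same at both temperatures, as is also assumed in any measurement of $\alpha'$. They then cancel from ${\mathcal H}_H/{\mathcal H}_L$ and ${\mathcal K}_H/{\mathcal K}_L$. Linear transmission at $\omega$ and $2\omega$ likewise gives the differences $d_X=X_H-X_L$ and $d_Y=Y_H-Y_L$ without calibration.

\subsection{Uniqueness of the Attenuation}

\emph{If $d_X$ and $d_Y$ are positive and unequal, these four numbers determine $\alpha_0(\omega)$ and $\alpha_0(2\omega)$ uniquely at both temperatures.} No frequency law, temperature law, or thermometer is required. The condition is met in $^3$He, where $d_X\simeq2d_Y$.

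The proof uses two inequalities. First, $(\ln M)''$ is the variance of $\xi$ under the weight $e^{-y\xi}$ on $[0,1]$, so
\begin{equation}
(\ln M)''>0\;.
\label{convex}
\end{equation}
Accordingly, the mean $h=-(\ln M)'$ is decreasing, with $h(0)=1/2$.

Second, regard the integrand of Eq.~(\ref{K}), with $X,Y\ge0$, as a probability weight on the triangle. The second derivatives $\partial_X^2\ln K$, $\partial_Y^2\ln K$, and $\partial_X\partial_Y\ln K$ are then the variances $v_\xi$ and $v_\zeta$ and the covariance $v_{\xi\zeta}$. At fixed $\zeta$, the mean of $\xi$ is $r\,h(Xr)$, where $r=1-\zeta$. Its derivative with respect to $r$ is $h(Xr)+Xr\,h'(Xr)\le1/2$. Hence the conditional mean of $\xi+\zeta/2$ is a nondecreasing function of $\zeta$, and its covariance with $\zeta$ is nonnegative. The same argument applies with the variables exchanged, so
\begin{equation}
v_{\xi\zeta}\ge-\tfrac12\min(v_\xi,v_\zeta)\;.
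\label{cov}
\end{equation}

Now put $y=X_L-Y_L$. The first measured ratio is
\begin{equation}
\frac{{\mathcal H}_H}{{\mathcal H}_L}=e^{d_X/2-d_Y}\,\frac{M(y+d_X-d_Y)}{M(y)}\;.
\end{equation}
By Eq.~(\ref{convex}), this expression is strictly monotonic in $y$, which is thereby fixed. The only remaining freedom is a common shift of $X_L$ and $Y_L$, under which
\begin{equation}
(\partial_{X_L}+\partial_{Y_L})\ln\frac{{\mathcal K}_H}{{\mathcal K}_L}
=\int_0^1d\kappa\,\big[d_X(v_\xi+v_{\xi\zeta})+d_Y(v_\zeta+v_{\xi\zeta})\big]\;.
\end{equation}
Here the moments are evaluated at $(X_L+\kappa d_X,\,Y_L+\kappa d_Y)$. By Eq.~(\ref{cov}), the integrand is at least $(d_Xv_\xi+d_Yv_\zeta)/2>0$. The second ratio therefore fixes the shift, and the proof is complete.

\subsection{Null Test for the Quantum Term}

A particularly direct combination of the two ratios is
\begin{equation}
{\mathcal N}=\frac{{\mathcal K}_H/{\mathcal K}_L}{({\mathcal H}_H/{\mathcal H}_L)^2}\;.
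\end{equation}
\emph{If the attenuation is independent of frequency, then ${\mathcal N}=1$, whatever its temperature dependence. If the attenuation has the form of Eq.~(\ref{landau}), then ${\mathcal N}$ increases strictly with $b\ge0$.}

In the first case $X=2Y$, and the statement follows from the identity $K(2Y,Y)=M(Y)^2/2$. In the second case, let $\gamma=\alpha'\ell T^2$ and $\gamma_Q=\alpha'\ell\Theta^2$, so that $X=2\gamma+2b\gamma_Q$ and $Y=\gamma+4b\gamma_Q$. The factor $e^{X/2-Y}$ is now independent of temperature, and
\begin{equation}
\ln{\mathcal N}=\Big[\ln K(2\gamma+2b\gamma_Q,\;\gamma+4b\gamma_Q)-2\ln M(\gamma-2b\gamma_Q)\Big]_{\gamma=\gamma_L}^{\gamma=\gamma_H}\;.
\label{N}
\end{equation}
Differentiation gives
\begin{equation}
\frac{\partial\ln{\mathcal N}}{\partial b}=\gamma_Q\int_{\gamma_L}^{\gamma_H}d\gamma\,\big[(4v_\xi+4v_\zeta+10v_{\xi\zeta})+4(\ln M)''\big]\;.
\label{slope}
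\end{equation}
The first group of terms is at least $\frac32(v_\xi+v_\zeta)$ by Eq.~(\ref{cov}), and the last term is positive by Eq.~(\ref{convex}). This proves the statement.

Since the two contributions are separately positive, either ratio alone determines $b$. In particular, ${\mathcal K}_H/{\mathcal K}_L$ requires no detection at $2\omega$. For a short cell, $v_\xi=v_\zeta=1/18$, $v_{\xi\zeta}=-1/36$, and $(\ln M)''=1/12$, so that
\begin{equation}
\ln{\mathcal N}\simeq\tfrac12\,b\,(\alpha'\ell)^2\,\Theta^2\,(T_H^2-T_L^2)\;.
\end{equation}

The null test extends to stronger drives. For a frequency independent $\alpha_0$, the substitutions $u=e^{-\alpha_0x}W$ and $\tilde x=xM(\alpha_0x)$ reduce the wave equation to $\partial_{\tilde x}W=(\beta/c)W\partial_{t'}W$. At the receiver, $W/V$ then depends on drive and temperature only through $VM(\alpha_0\ell)$. A plot of the fractional compression of ${\mathcal A}_1$ against ${\mathcal A}_2/{\mathcal A}_1$ would be the same at every temperature, at all drives below breaking. The quantum term separates these curves.

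\section{ADDITIONAL UNCERTAINTIES AND ANALYSIS}

Three kinds of correction remain: the terms omitted from Eq.~(\ref{modes}), effects of higher order in $\lambda$, and nonlinearity of the instruments. The numbers in this section are estimates for 1 bar and 107 MHz. We use $\ell=0.327$ cm and $\alpha'=1.32$ cm$^{-1}$mK$^{-2}$ from Ref.~\onlinecite{Watson}, together with $c\approx200$ m/s, $T_F\approx1.7$ K, and $T_0\approx0.8$ K (Appendix B). For $\beta$, we take the hydrodynamic value $1+d\ln C_1/d\ln\rho\approx3.4$, which follows from the velocities and molar volumes quoted in Ref.~\onlinecite{Watson}.

The cubic term and the heating first act at third order in the drive, so neither affects ${\mathcal H}$. By Eq.~(\ref{coll}), the cubic term adds $-\frac34\alpha'T_0^2u_0^2\,\ell M(X)$ to $\ln A_1(\ell)$. The resulting change in the compression coefficient is
\begin{equation}
\frac{\delta{\mathcal K}}{\mathcal K}=\frac{3\,\alpha'T_0^2\,M(X)}{\beta^2q^2\ell\,K(X,Y)}\;,
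\label{cubic}
\end{equation}
which is about 0.2\% at 1.11 mK and 0.3\% at 3 mK. To estimate the heating, we equate the energy absorbed per unit volume, $\alpha_0\rho c^3A_1^2t'$, to the increase of the thermal energy. With $m$ the atomic mass, this gives
\begin{equation}
T_{\rm eff}^2-T^2\approx\frac{4}{\pi^2}\,\frac{mc^2}{k_B}\,T_F\,\alpha_0c\,t'A_1^2\;.
\end{equation}
One microsecond after the front of the pulse, ${\mathcal K}$ has changed by about 0.2\% at 1.11 mK and 2\% at 3 mK. This effect can be removed by extrapolating to the front.

Effects of higher order in $\lambda$ include pairing fluctuations, which raise the attenuation by a few percent at the superfluid transition.\cite{Paulson,Lin} Such corrections to $\alpha_0$ are included in the values determined in Section VI B. They must be allowed for, or reduced by raising $T_L$, if $b$ is wanted to a few percent. Dispersion of the velocity is also beyond the order of Eq.~(\ref{wave}). It adds an imaginary part to $Y$, which in an aligned cell affects the signal magnitudes only quadratically. A 1\% error in the temperature scale changes $b$ by 2\%.

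Finally, Eq.~(\ref{signals}) assumes that the electronics are linear and that the transmitter emits nothing at $2\omega$. Both conditions must be checked experimentally. The acoustic power needed is modest. The condition $\beta q\ell u_0=1$ corresponds to $u_0\approx3\times10^{-5}$, or about 0.1 nJ/cm$^2$ in a 4 $\mu$s pulse. At 1.11 mK, this drive gives $A_2/A_1\approx0.2$ and a compression of about 4\%. The same compression at 3 mK requires about eight times the power. Determining ${\mathcal N}$ to 3\% thus calls for relative amplitudes precise to somewhat better than $10^{-3}$.

\section{FINAL RESULTS AND DISCUSSION}

Table~\ref{table1} gives the predictions of Section VI for the cell of Watson \emph{et al.}, at their lowest temperatures and near their highest frequencies. Landau's term changes ${\mathcal N}$ from 1 to 1.61 at 1 bar and from 1 to 1.36 at 5 bar. A measurement of ${\mathcal N}$ to 14\% at 1 bar, or to about 40\% at 5 bar, would match the published uncertainties in $b$. A 3\% measurement would give $\delta b\approx0.06$ and $0.10$, compared with $0.3$ and $1.4$. These last figures are projections based on an assumed precision.

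The method needs no viscosity, thermal conductivity, or specific heat. It also avoids the change of acoustic impedance between zero and first sound, and the change in the nonparallelism factor that accompanies the change of velocity. These inputs and corrections entered the analysis of Ref.~\onlinecite{Watson}, where the null result at 5 bar was attributed mainly to the poorly known viscosity.

Our results also bear on the observations of Eska \emph{et al.}\cite{Eska} According to Eq.~(\ref{coll}), the net effect of multiphonon processes at a given density amplitude does not depend on frequency. It has the same value in the classical limit $\hbar\omega\to0$, so it cannot serve as evidence for the quantum term. Harmonic generation, on the other hand, produces an excess loss proportional to $\omega^2u_0^2$ even when $b=0$. By Eq.~(\ref{cubic}), it exceeds the multiphonon loss roughly sevenfold at 10 MHz and 1.11 mK in the cell considered here, and by more at higher frequency. It is therefore a natural candidate for the effect they reported, although we have not fitted their data.

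\section{CONCLUSIONS}

To leading order in the Fermi liquid expansion, the collision rate is given by the local expression of Eq.~(\ref{local}) for any waveform and any distribution. Zero sound of finite amplitude obeys Eq.~(\ref{wave}), which contains Landau's formula as its linear limit and identifies his quantum term as the viscosity of the wave. The temperature dependences of the second harmonic and of the compression determine the absolute attenuation uniquely, without calibration of the transducers. The experimental value of $b$ is not changed by this work. A measurement of ${\mathcal N}$ would provide a new one that is free of the dominant systematic error of Ref.~\onlinecite{Watson}.

\appendix

\section{SUM OVER MULTIPHONON PROCESSES}

Equation~(\ref{coll}) can be checked by a golden rule calculation that needs no cutoff. Take thermal distributions and $\Delta=\Delta_0\sin\omega t$. Then $|a_n|^2=J_n^2(a)$, where $J_n$ is a Bessel function and $a=\Delta_0/\hbar\omega$. A collision in which $n$ phonons are absorbed takes the energy $n\hbar\omega$ from the wave. Parseval's identity, applied to the first two derivatives of $e^{ia\cos\theta}$, gives $\sum n^2J_n^2=a^2/2$ and $\sum n^4J_n^2=a^2/2+3a^4/8$. Using Eq.~(\ref{R}), the absorbed power is proportional to
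\begin{equation}
\sum_nJ_n^2(a)\,n\hbar\omega\,R(n\hbar\omega)=\frac{\Delta_0^2}{12}\Big[(2\pi k_BT)^2+(\hbar\omega)^2+\tfrac34\Delta_0^2\Big]\;.
\end{equation}
This equals the period average of $\Delta\,I$ computed from Eq.~(\ref{local}). Averaging over collisions with $\Delta_0=E_0AD$ reproduces the three terms of Eq.~(\ref{coll}).

The individual processes do depend on frequency. At order $\Delta_0^4$, the two-phonon terms contribute $(\Delta_0^4/48)[(T/\Theta)^2+4]$, while the one-phonon terms are reduced by $(\Delta_0^4/48)[(T/\Theta)^2+1]$. The frequency cancels only in the sum.

\section{COEFFICIENTS FOR A FAST MODE}

For $s\gg1$, and with Landau parameters beyond $l=1$ neglected, the leading coefficients of the mode are given by $\psi\simeq(m/m^*)s^2+sz+z^2$. Conservation of number and momentum removes the first two terms from $D$. Let $\theta$ be the angle between $\hat p_1$ and $\hat p_2$, and let $\varphi$ be the angle between the initial and final relative momenta. The directions of these relative momenta may be written as $\hat e\cos(\varphi/2)\pm\hat e'\sin(\varphi/2)$, with $\hat e\perp\hat e'$. Then
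\begin{equation}
D=4\,d\,e_xe'_x\;,\qquad d=\sin^2(\theta/2)\sin\varphi\;.
\end{equation}
The averages of $(e_xe'_x)^2$ and $(e_xe'_x)^4$ over orientations are $1/15$ and $1/105$. Since $\langle z\psi^2\rangle\simeq\frac23(m/m^*)s^3$, Eq.~(\ref{coeff}) gives
\begin{equation}
\alpha'T^2=\frac{2}{15}\,\frac{m^*}{m}\,\frac{v_F^2}{c^3\tau_0}\;,\qquad\frac1{\tau_0}=2w\,(\pi k_BT)^2\langle d^2\rangle\;,
\end{equation}
which has the known form.\cite{Corruccini,Lin} For the cubic coefficient,
\begin{equation}
T_0^2=\frac{16}{7}\,\frac{\langle d^4\rangle}{\langle d^2\rangle}\left(\frac{T_F}{\pi}\right)^2\le\frac{16}{7}\left(\frac{T_F}{\pi}\right)^2
\end{equation}
for any transition probability, because $|d|\le1$. The upper value, $T_0\approx0.48\,T_F$, was used in Section VII. Since $s$ is only about 3.5 at 1 bar, it serves there as an estimate.

\begin{table}[p]
\begin{center}
\begin{tabular}{||l|c|c||}\hline\hline
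 & 1 bar & 5 bar\\ \hline\hline
$\omega/2\pi$ (MHz) & 107 & 108\\ \hline
$\alpha'$ (cm$^{-1}$mK$^{-2}$) & $1.32\pm0.01$ & $0.88\pm0.02$\\ \hline
$T_L$, $T_H$ (mK) & 1.11, 3.0 & 1.55, 3.7\\ \hline
$\gamma_L$, $\gamma_H$, $\gamma_Q$ & 0.532, 3.885, 0.288 & 0.691, 3.939, 0.196\\ \hline\hline
${\mathcal H}_H/{\mathcal H}_L$ for $b=0$, $b=1$ & 0.325, 0.285 & 0.345, 0.317\\ \hline
${\mathcal K}_H/{\mathcal K}_L$ for $b=0$, $b=1$ & 0.106, 0.131 & 0.119, 0.137\\ \hline
${\mathcal N}$ for $b=0$, $b=1$ & 1, 1.61 & 1, 1.36\\ \hline
$\partial\ln{\mathcal N}/\partial b$ at $b=1$ & 0.48 & 0.31\\ \hline
$\partial\ln{\mathcal N}/\partial\ln(\alpha'\ell)$ at $b=1$ & 0.82 & 0.52\\ \hline\hline
Projected $\delta b$ & 0.06 & 0.10\\ \hline
$\delta b$ reported by Watson \emph{et al.} & 0.3 & 1.4\\ \hline\hline
\end{tabular}
\end{center}
\caption{Predicted signal ratios for $\ell=0.327$ cm. The path length, frequencies, $T_L$, and $\alpha'$ are those of Watson \emph{et al.},\cite{Watson} while $T_H$ is our choice. The projected uncertainty combines an assumed 3\% error in ${\mathcal N}$ with the listed error in $\alpha'$, and it excludes the corrections discussed in Section VII.}
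\label{table1}
\end{table}

\end{document}
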